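\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\mJ}{\mathcal J}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\Hir}{Hir}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mSpec}{mSpec}
\DeclareMathOperator{\Div}{div}

\begin{document}

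\title{Derived thresholds through multiplier modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez-Villalobos and Schwede proved that, with respect to a parameter ideal, their two characteristic zero thresholds agree and equal the limit of the tight closure $F$-thresholds of the reductions modulo $p$. We give a short proof in the same generality. All of these numbers fit into one chain of inequalities whose two ends are read off from the multiplier module. The proof needs no characteristic zero closure operation and no reduction to principal ideals. The same duality gives brief proofs of their theorems on integral closure and on jumping numbers.
\end{abstract}
\maketitle

\section{Introduction}

The $F$-threshold $c^J(\fra)$ of \cite{MTW,HMTW} measures which powers of an ideal $\fra\subseteq\sqrt J$ lie in the Frobenius powers of $J$. In an $F$-finite domain of characteristic $p>0$, with $q$ running over the powers of $p$, it and its tight closure variant \cite[Definition 8.5]{MM} are
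\[
c^J(\fra)=\lim_{q\to\infty}\frac{\max\{m\mid \fra^m\not\subseteq J^{[q]}\}}{q},
\qquad
c_*^J(\fra)=\lim_{q\to\infty}\frac{\max\{m\mid \fra^m\not\subseteq (J^{[q]})^*\}}{q}.
\]

Characteristic zero counterparts were introduced by Rodr\'iguez-Villalobos and Schwede \cite{RS}. Let $R$ be an excellent domain containing $\bQ$ and admitting a dualizing complex, and let $\fra$ and $J=(x_1,\dots,x_n)$ be nonzero proper ideals with $\fra\subseteq\sqrt J$. Take a log resolution $Z\to\Spec R$ with $\fra\cO_Z=\cO_Z(-D)$. Write $K$ for the Koszul complex on $x_1,\dots,x_n$, and put $M_t=\RG(Z,\cO_Z(\fl{tD}))$. The \emph{derived Hironaka} and \emph{Koszul-Hironaka thresholds} are
\begin{align*}
c^J_{\Hir}(\fra)&=\inf\{t\geq0\mid 1\mapsto 0\text{ in }H^0(R/J\Lotimes_R M_t)\},\\
c^J_{\KH}(\fra)&=\inf\{t\geq0\mid 1\mapsto 0\text{ in }H^0(K\otimes_R M_t)\}.
\end{align*}
Since $\Hom_{D(R)}(R,-)=H^0(-)$, each condition says that the natural map from $R$ vanishes in the derived category.

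The purpose of this note is to simplify the proof of the main result of \cite{RS}, the limit formula stated as Theorem C below. Their other two lettered theorems follow quickly from the same setup, so we prove them too and keep the original lettering.

\begin{theoremA}[Theorem \ref{thm.A}]
Let $J=(x_1,\dots,x_n)$ be a parameter ideal and let $J\subseteq I\subseteq\sqrt J$. Then $c^J_{\KH}(I)=n$ exactly when $I$ and $J$ have the same integral closure.
\end{theoremA}

\begin{theoremB}[Theorem \ref{thm.B}]
For regular $R$, the values of $c^J_{\Hir}(\fra)$ on proper ideals $J$ with $\fra\subseteq\sqrt J$ are precisely the jumping numbers of $\fra$.
\end{theoremB}

\begin{theoremC}[Theorem \ref{thm.C}]
Let $R$ be a geometrically integral $\bQ$-algebra of finite type and let $J$ be a parameter ideal. Write $\fra_p,J_p\subseteq R_p$ for the reductions of a model over $\bZ$. Then
\[
\lim_{p\to\infty}c_*^{J_p}(\fra_p)=c^J_{\KH}(\fra)=c^J_{\Hir}(\fra).
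\]
If $R_p$ is weakly $F$-regular for $p\gg0$, then $c^{J_p}(\fra_p)$ has the same limit.
\end{theoremC}

As in \cite{RS}, the version in the text allows any ground field of characteristic zero and includes the $R^+$-threshold $c_+$. The ring need not be normal or Cohen-Macaulay, and the parameters need not form a full system.

The proof of Theorem C in \cite{RS} replaces $\fra$ by a product of general elements and takes a root of that product in a finite cover. A splitting theorem for alterations converts the threshold into a membership question for Koszul-Hironaka closure. That closure is then compared with tight closure by a theorem of Epstein, McDonald, R.G.\ and Schwede \cite{EMRS}. Bhatt's theorem on killing cohomology by finite covers and a Brian\c con-Skoda theorem for $R^+$ are also used.

None of these steps is needed here. We work on one resolution, with the multiplier modules $\mJ_t=\Gamma(Z,\omega_Z(-\fl{tD}))$ and the number
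\[
\theta=\min\{t\geq0\mid \mJ_t\subseteq J\mJ_0\}.
\]
For $\epsilon>0$ and $p\gg0$ we show that
\begin{equation}\label{eq.chain}
\theta-\epsilon\ \leq\ c_*^{J_p}(\fra_p)\ \leq\ c^J_{\Hir}(\fra)\ \leq\ c^J_{\KH}(\fra)\ \leq\ \theta .
\end{equation}
This gives both equalities of Theorem C at once. The first inequality holds because the iterated Cartier operator carries $J^{[q]}\mJ_0$ into $J\mJ_0$ (Proposition \ref{prop.lower}). The second comes directly from the definition of tight closure (Proposition \ref{prop.upper}). The third comes from the map $K\to R/J$. The fourth is Grothendieck duality (Proposition \ref{prop.duality}), and only there does it matter that $J$ is a parameter ideal.

Several ideas come from earlier work. The closest is \cite[Theorem C]{EMRS}, which identifies the Koszul-Hironaka closure of a parameter ideal with $(J\mJ_0:\mJ_0)$. That paper also traps tight closure between characteristic zero closures, and \eqref{eq.chain} is a numerical counterpart of this strategy, although we use no result from it. The number $\theta$ is a variant of the jumping numbers of parameter test modules of \cite{ST}, which are compared with $F$-thresholds in \cite[Section 4]{HTW}. The surjectivity of the Cartier operator in Lemma \ref{lem.Hara} is due to Hara \cite{Hara}; see also \cite{MS}. We include a proof from the Deligne-Illusie decomposition. Applying it to a perturbed divisor which absorbs a test element is the method of \cite{Hara,HY}.

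\section{Preliminaries}

All base rings below are excellent domains. In such a ring, a nonzero proper ideal $J=(x_1,\dots,x_n)$ is a \emph{parameter ideal} if it has height $n$. Equivalently, the $x_i$ are part of a system of parameters at each prime containing $J$. Complexes are indexed cohomologically, so $K$ lives in degrees $[-n,0]$. We omit the scheme from $\Gamma$ and $\RG$.

\subsection{Tight closure and the $R^+$-threshold}

Let $R$ be a domain of finite type over a finite field, with absolute integral closure $R^+$. We use three standard facts.
\begin{itemize}
\item[(T1)] If $g\neq0$ and $R_g$ is regular, then there is an $N$ such that $g^NI^*\subseteq I$ for all ideals $I$ \cite[Theorem 3.4]{HH}.
\item[(T2)] If $R\subseteq S$ is a finite extension of domains, then $(IS)^*\cap R=I^*$. (To the relations $cu^q\in I^{[q]}S$, apply an $R$-linear map $S\to R$ that does not kill $c$.)
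\item[(T3)] If $I$ is a parameter ideal, then $I^*=IR^+\cap R$ \cite[Theorem 5.1]{Smith}.
\end{itemize}
The last is needed only for the statements about
\[
c_+^J(\fra)=\inf\{t\in\bQ_{\geq0}\mid(\fra R^+)_{>t}\subseteq JR^+\}.
\]
Here $f\in(\fra R^+)_{>t}$ means that $f^b\in\overline{\fra^aR^+}$ for some positive integers $a,b$ with $a/b>t$.

Suppose $(\fra R^+)_{>t}\subseteq JR^+$ and $u\in\fra^m$ with $m>tq$. Then $u^{1/q}\in JR^+$, so $u\in(J^{[q]})^*$ by (T2). Hence
\begin{equation}\label{eq.starplus}
c_*^J(\fra)\leq c_+^J(\fra).
\end{equation}

\subsection{Multiplier modules and duality}

Return to the characteristic zero setting of the introduction. By a log resolution we mean a proper birational map $\pi:Z\to\Spec R$ with $Z$ regular and $\fra\cO_Z=\cO_Z(-D)$, where $D$ has simple normal crossing support. These exist by \cite{Hironaka,Temkin}.

Shift the dualizing complex $\omega^\bullet$ so that it is generically in degree $0$. Then $\omega_Z=\pi^!\omega^\bullet$ is a line bundle. Put $\bD=\mathbf R\Hom_R(-,\omega^\bullet)$. The $i$th term of the minimal injective resolution of $\omega^\bullet$ is the sum of the injective hulls of $R/Q$ over the primes $Q$ of height $i$. So for a finitely generated module $N$,
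\begin{equation}\label{eq.codim}
\operatorname{ht}\operatorname{Ann}N\geq n\quad\Longrightarrow\quad H^i(\bD N)=0\ \text{ for } i<n.
\end{equation}

Relative Kawamata-Viehweg vanishing, available for these rings by \cite{Murayama}, says that $\omega_Z(-\fl{tD})$ has no higher cohomology for $t\geq0$. Grothendieck duality therefore gives
\begin{equation}\label{eq.dual}
M_t\cong\bD(\mJ_t).
\end{equation}
For $s\leq t$, the natural map $M_s\to M_t$ is dual to the inclusion $\mJ_t\subseteq\mJ_s$.

The module $\bigoplus_{m\geq0}\mJ_m=\bigoplus_{m\geq0}\Gamma(\fra^m\omega_Z)$ is finitely generated over the Rees algebra of $\fra$ \cite[3.3.2]{EGA}. Thus there is an integer $l$ with
\begin{equation}\label{eq.Rees}
\mJ_m\subseteq\fra^{m-l}\mJ_0\quad\text{for all integers } m\geq l.
\end{equation}
This uses only that $\pi$ is proper, so it holds in any characteristic. It shows that $\theta$ is finite.

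The conditions defining $c^J_{\Hir}(\fra)$, $c^J_{\KH}(\fra)$ and $\theta$ persist when $t$ increases. Also, $\fl{tD}$ is right continuous in $t$, with a discrete set of rational jumps. So each of the three numbers, when finite, is rational and is attained as a minimum.

The choices made do not affect these numbers. Multiplier modules are independent of $Z$, and hence so is $M_t$. Another choice of $\omega^\bullet$ twists all the $\mJ_t$ by one invertible module. Adding a redundant generator of $J$ replaces $K$ by $K\oplus K[1]$.

\section{Parameter ideals}

The next statement is the entire characteristic zero part of the proof of Theorem C.

\begin{proposition}\label{prop.duality}
If $J=(x_1,\dots,x_n)$ is a parameter ideal, then $c^J_{\Hir}(\fra)\leq c^J_{\KH}(\fra)\leq\theta$.
\end{proposition}

\begin{proof}
The first inequality follows from the factorization $R\to K\to R/J$.

Let $N$ be a finitely generated module, and consider the triangle
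\[
T\to K\otimes N\to N/JN\xrightarrow{+1},\qquad T=\tau_{\leq-1}(K\otimes N).
\]
The cohomology of $T$ lies in degrees $\leq-1$ and is killed by $J$. By \eqref{eq.codim}, the cohomology of $\bD T$ lies in degrees $\geq n+1$. Together with the self-duality $K\cong\Hom(K,R)[n]$, this gives isomorphisms
\[
H^0(K\otimes\bD N)\cong H^n(\bD(K\otimes N))\cong H^n(\bD(N/JN)),
\]
natural in $N$.

The map $\mJ_\theta/J\mJ_\theta\to\mJ_0/J\mJ_0$ is zero by the definition of $\theta$. By \eqref{eq.dual} and the isomorphisms above, $H^0(K\otimes M_0)\to H^0(K\otimes M_\theta)$ is zero. In particular it kills the class of $1$.
\end{proof}

\subsection{Application to integral closure}

This subsection and Section \ref{sec.jumping} are not used for Theorem C. The tool here is the exact Koszul complex on a blowup, familiar from proofs of the Brian\c con-Skoda theorem \cite{LT,Lipman}.

\begin{lemma}\label{lem.kernel}
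Suppose $\fra=J=(x_1,\dots,x_n)$ is a parameter ideal and $n-1\leq t\leq n$. Then
\[
\ker\big(R\to H^0(K\otimes M_t)\big)=R\cap\Gamma\big(\cO_Z(\fl{(t-n)D})\big).
\]
\end{lemma}

\begin{proof}
Let $B\subseteq K\otimes\cO_Z(\fl{tD})$ be the subcomplex with $B^{-i}=K^{-i}\otimes\cO_Z(\fl{(t-n+i)D})$. It is a twist of the Koszul complex of the surjection $(x_1,\dots,x_n):\cO_Z(D)^{\oplus n}\to\cO_Z$, so it is exact. Enlarge its degree zero term to $\cO_Z$ to get a subcomplex $B'$, quasi-isomorphic to $\cO_Z/B^0$. The map in the statement factors as
\[
R\to\Gamma(\cO_Z/B^0)=H^0(\RG(B'))\to H^0(K\otimes M_t).
\]
It suffices to show that the last arrow is injective.

The quotient $Q=(K\otimes\cO_Z(\fl{tD}))/B'$ lives in degrees $[-(n-1),0]$. Its terms are sums of sheaves $\cO_Z(\fl{tD})/\cO_Z(\fl{sD})$ with $0\leq s\leq t$. By \eqref{eq.dual}, applying $\RG$ to such a sheaf gives $\bD(\mJ_s/\mJ_t)[1]$. A power of $J$ kills $\mJ_s/\mJ_t$, so by \eqref{eq.codim} this complex has cohomology in degrees $\geq n-1$. Hence $H^{-1}(\RG(Q))=0$, which gives the injectivity.
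\end{proof}

\begin{theorem}\label{thm.A}
Suppose $J=(x_1,\dots,x_n)$ is a parameter ideal and $J\subseteq I\subseteq\sqrt J$. Then $c^J_{\KH}(I)=n$ if and only if $\overline I=\overline J$.
\end{theorem}

\begin{proof}
Take a common log resolution with $J\cO_Z=\cO_Z(-D)$ and $I\cO_Z=\cO_Z(-G)$, so that $G\leq D$. Since $D\neq0$, the kernel in Lemma \ref{lem.kernel} contains $1$ exactly when $t=n$. Thus $c^J_{\KH}(J)=n$. If $\overline I=\overline J$, then $G=D$ and so $c^J_{\KH}(I)=n$.

Conversely, suppose $c^J_{\KH}(I)=n$, so that $1$ vanishes in $H^0(K\otimes\RG(\cO_Z(nG)))$. Multiplication by any $f\in I$ maps $\cO_Z(nG)$ into $\cO_Z((n-1)G)\subseteq\cO_Z((n-1)D)$. So $f$ lies in the kernel of Lemma \ref{lem.kernel} for $t=n-1$. That kernel is $R\cap\Gamma(\cO_Z(-D))=\overline J$.
\end{proof}

\section{Jumping numbers}\label{sec.jumping}

In a regular ring the Hironaka threshold can be read off from \eqref{eq.dual} for every $J$. We write $\mJ(\fra^t)$ for the multiplier ideal.

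\begin{theorem}\label{thm.B}
Suppose $R$ is regular. Then $c^J_{\Hir}(\fra)=\theta=\min\{t\geq0\mid\mJ(\fra^t)\subseteq J\}$. As $J$ runs over the proper ideals with $\fra\subseteq\sqrt J$, this number runs over the jumping numbers of $\fra$.
\end{theorem}

\begin{proof}
Take $\omega^\bullet=R$, so that $\mJ_t=\mJ(\fra^t)$ and $\mJ_0=R$. Since $\mJ_t$ has finite projective dimension, \eqref{eq.dual} gives
\[
H^0(R/J\Lotimes M_t)=H^0(\mathbf R\Hom(\mJ_t,R/J))=\Hom(\mJ_t,R/J).
\]
The class of $1$ is the composite $\mJ_t\subseteq R\to R/J$. This proves the formula, and the minimum in it is a jumping number. Conversely, a jumping number $\alpha$ is obtained from the proper ideal $J=\mJ(\fra^\alpha)$, which contains $\fra^{\lceil\alpha\rceil}$.
\end{proof}

\section{Bounds in positive characteristic}\label{sec.charp}

In this section $R$ is a $d$-dimensional domain of finite type over a finite field $\kappa$ of characteristic $p$, and $\fra\subseteq\sqrt J$ with $\fra$ and $J$ nonzero and proper. We are given a projective birational map $Z\to\Spec R$ with $Z$ smooth and $\fra\cO_Z=\cO_Z(-D)$. Define $M_t$ and $\mJ_t$ by the same formulas as before, with $\omega_Z=\Omega^d_Z$. We write $q=p^e$.

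\subsection{The upper bound}

\begin{proposition}\label{prop.upper}
Suppose $1\mapsto0$ in $H^0(R/J\Lotimes M_t)$. Then $c_*^J(\fra)\leq t$. If $J$ is a parameter ideal, then also $c_+^J(\fra)\leq t$.
\end{proposition}

\begin{proof}
Let $R\subseteq S$ be a finite extension of domains, and let $0\neq f\in S$ satisfy $f^b\in\overline{\fra^aS}$ with $a/b\geq t$. We claim that $f\in(JS)^*$.

Let $\mu:Y\to Z$ be the normalization of $Z$ in the fraction field of $S$. Then $Y\to\Spec S$ is proper and birational, so $S\to\RG(\cO_Y)$ is generically an isomorphism. Morphisms in $D^b_{\mathrm{coh}}(S)$ commute with localization. Clearing a denominator in the generic inverse, we get a map $\phi:\RG(\cO_Y)\to S$ in $D(S)$ with $c:=\phi(1)\neq0$.

Since $\Div_Yf\geq t\mu^*D\geq\mu^*\fl{tD}$, for each $e$ we can form the composite
\[
M_t\xrightarrow{\ \cdot f\ }\RG(\cO_Y)\xrightarrow{\ F^e\ }F^e_*\RG(\cO_Y)\xrightarrow{\ F^e_*\phi\ }F^e_*S
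\]
in $D(R)$. It sends $1$ to $cf^q$. Applying $H^0(R/J\Lotimes-)$ shows that $cf^q\in J^{[q]}S$ for all $q$. This proves the claim.

For $u\in\fra^{\lceil tq\rceil}$, apply the claim to $f=u^{1/q}\in S=R^{1/q}$. Under the isomorphism $R^{1/q}\cong R$ it says that $u\in(J^{[q]})^*$. Hence $c_*^J(\fra)\leq t$.

Finally, each nonzero $f\in(\fra R^+)_{>t}$ satisfies the hypothesis of the claim in some finite extension $S\subseteq R^+$. If $J$ is a parameter ideal then so is $JS$, and (T3) gives $f\in JR^+$.
\end{proof}

\subsection{The lower bound}

Let $C$ be the Cartier operator on rational $d$-forms. It is additive, kills exact forms, preserves $\omega_Z$, and satisfies $C(f^p\eta)=fC(\eta)$.

Let $\Sigma$ be a reduced simple normal crossing divisor on $Z$. If $p>d$ and $(Z,\Sigma)$ lifts to $W_2(\kappa)$, the theorem of Deligne and Illusie \cite[\S4.2]{DI} says that $F_*\Omega_Z^\bullet(\log\Sigma)$ is isomorphic in $D(Z)$ to the sum of its shifted cohomology sheaves; see also \cite[\S10]{EV}. In particular, the projection onto its top cohomology sheaf,
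\begin{equation}\label{eq.DI}
C:F_*\Omega_Z^\bullet(\log\Sigma)\to\omega_Z(\Sigma)[-d],
\end{equation}
has a section in $D(Z)$.

For a $\bQ$-divisor $E$ supported on $\Sigma$ and an integer $s\geq1$, put
\[
\Omega^i_s=\Omega^i_Z(\log\Sigma)(-\Sigma-\fl{sE}).
\]
For fixed $s$ these sheaves form a subcomplex of the rational de Rham complex, with top term $\Omega^d_s=\omega_Z(-\fl{sE})$.

\begin{lemma}[{Hara \cite{Hara}}]\label{lem.Hara}
Suppose that $p>d$, that $(Z,\Sigma)$ lifts to $W_2(\kappa)$, and that $H^j(Z,\Omega^i_s)=0$ for all $i$, all $j>0$ and all $s\geq p$. Then for every $q=p^e$,
\[
C^e\big(\Gamma(\omega_Z(-\fl{qE}))\big)=\Gamma(\omega_Z(-\fl E)).
\]
\end{lemma}

\begin{proof}
Fix $s\geq1$. The inequalities $p\fl{sE}\leq\fl{psE}\leq p\fl{sE}+(p-1)\Sigma$ and the projection formula give maps of complexes
\[
\cO_Z(-\Sigma-\fl{sE})\otimes F_*\Omega_Z^\bullet(\log\Sigma)\hookrightarrow F_*\Omega^\bullet_{ps}\xrightarrow{\ C\ }\Omega^d_s[-d].
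\]
The composite is \eqref{eq.DI} tensored with a line bundle, so it has a section in $D(Z)$. The second map is therefore surjective on $d$th hypercohomology. The terms of $\Omega^\bullet_{ps}$ have no higher cohomology, so its $d$th hypercohomology is a quotient of $\Gamma(\Omega^d_{ps})$. Thus $C:\Gamma(\Omega^d_{ps})\to\Gamma(\Omega^d_s)$ is onto. Compose these maps for $s=1,p,\dots,p^{e-1}$.
\end{proof}

\begin{proposition}\label{prop.lower}
Keep the hypotheses of Lemma \ref{lem.Hara}. Suppose also that
\[
\fl E=\fl{tD}\quad\text{and}\quad E\geq tD+\delta\Div_Zg,
\]
where $\delta>0$, $0\neq g\in R$, and $R_g$ is regular. If $c_*^J(\fra)<t$, then $\mJ_t\subseteq J\mJ_0$.
\end{proposition}

\begin{proof}
For $q\gg0$ we have
\[
\Gamma(\omega_Z(-\fl{qE}))\subseteq g^{\fl{q\delta}}\mJ_{\fl{qt}}
\subseteq g^{\fl{q\delta}}\fra^{\fl{qt}-l}\mJ_0
\subseteq g^{\fl{q\delta}}(J^{[q]})^*\mJ_0
\subseteq J^{[q]}\mJ_0 .
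\]
The four inclusions use, in order, the lower bound on $E$, \eqref{eq.Rees}, the inequality $c_*^J(\fra)<t$, and (T1). Now apply $C^e$. By Lemma \ref{lem.Hara} the left side maps onto $\mJ_t$, and the right side maps into $J\mJ_0$.
\end{proof}

\section{Comparison with $F$-thresholds}

Let $R$ be a geometrically integral algebra of finite type over a field $k$ of characteristic zero, and let $\fra,J$ be nonzero proper ideals with $\fra\subseteq\sqrt J$. Put $d=\dim R$, and choose $\omega^\bullet$ so that $\omega_Z=\Omega^d_{Z/k}$. Fix a finitely generated $\bZ$-algebra $A\subseteq k$ and a finite type model $(R_A,\fra_A,J_A)$ over $A$. A subscript $\lambda\in\mSpec A$ denotes reduction to the finite field $k(\lambda)$. A statement holds for \emph{general} $\lambda$ if it holds on a dense open subset of $\mSpec A$.

It remains to check that the hypotheses of Section \ref{sec.charp} hold for general $\lambda$.

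\begin{proposition}\label{prop.spread}
Let $t\geq0$ be rational.
\begin{itemize}
\item[(a)] If $t\geq c^J_{\Hir}(\fra)$, then $c_*^{J_\lambda}(\fra_\lambda)\leq t$ for general $\lambda$. If $J$ is a parameter ideal, the same bound holds for $c_+^{J_\lambda}(\fra_\lambda)$.
\item[(b)] If $t<\theta$, then $c_*^{J_\lambda}(\fra_\lambda)\geq t$ for general $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
We may replace $A$ by a larger finitely generated subring $A'\subseteq k$. Indeed, for general $\lambda'\in\mSpec A'$ lying over $\lambda$, the extension $R_\lambda\subseteq R_{\lambda'}$ is a finite extension of domains. It preserves $c_*$ by (T2), and it preserves $c_+$ because $R_\lambda^+=R_{\lambda'}^+$. By Chevalley's theorem, the image of a dense open subset of $\mSpec A'$ contains a dense open subset of $\mSpec A$.

Choose $0\neq g\in\fra$ with $R_g$ smooth. By \cite{Hironaka}, we may take $Z$ to be the blowup of an ideal $\frb$ with $\frb R_g=R_g$, such that $\Sigma=(\Div_Zg)_{\mathrm{red}}$ has simple normal crossings. Write $g\frb\cO_Z=\cO_Z(-H)$ and put
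\[
E=tD+\delta H,
\]
with $\delta>0$ rational and so small that $\fl E=\fl{tD}$. Then $E$ is supported on $\Sigma$ and $E\geq tD+\delta\Div_Zg$. Moreover $-E$ is ample, since $-H$ is ample and $\cO_Z(-D)$ is globally generated.

Enlarge $A$ so that all these data and relations are defined over it. By standard spreading out, we may assume the following.
\begin{itemize}
\item $A$ is smooth over $\bZ$, both $Z_A$ and $(R_A)_g$ are smooth over $A$, the divisor $\Sigma_A$ has relative simple normal crossings, and $-E_A$ is ample.
\item Each $Z_\lambda\to\Spec R_\lambda$ is a projective birational map of $d$-dimensional integral schemes.
\item We have $0\neq g_\lambda\in\fra_\lambda\subseteq\sqrt{J_\lambda}$ and $\dim R_\lambda/J_\lambda=\dim R/J$.
\end{itemize}
In particular, rounding of divisors supported on $\Sigma_A$ commutes with passing to fibers, and $J_\lambda$ is a parameter ideal if $J$ is.

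(a) By flat base change, the class of $1$ in $H^0(R_A/J_A\Lotimes_{R_A}M_{t,A})$ vanishes after applying $-\otimes_Ak$. So it vanishes after we invert one nonzero element of $A$. Its image under the natural map to $H^0(R_\lambda/J_\lambda\Lotimes_{R_\lambda}M_{t,\lambda})$ is the class of $1$, which is then zero as well. Apply Proposition \ref{prop.upper}.

(b) We first verify the hypotheses of Lemma \ref{lem.Hara}. Choose an integer $r>0$ with $rE$ integral. On $Z_A$ we have $\Omega^i_{s+r}=\Omega^i_s\otimes\cO(-rE_A)$, with forms taken relative to $A$. By Serre vanishing there is an $s_0$ such that no $\Omega^i_s$ with $s\geq s_0$ has higher cohomology. The \v Cech complexes of these sheaves are bounded complexes of flat $A$-modules, so the same vanishing holds on every fiber. After inverting an integer, all residue characteristics exceed $s_0$ and $d$. Since $A$ is smooth over $\bZ$, the map $A\to k(\lambda)$ lifts to $W_2(k(\lambda))$, and hence so does $(Z_\lambda,\Sigma_\lambda)$.

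Next, let $P$ be the image of $\mJ_{t,A}$ in $N=\mJ_{0,A}/J_A\mJ_{0,A}$. Since $t<\theta$, we have $P\otimes_Ak\neq0$. By generic freeness, we may assume that $P$, $N/P$, and all cohomology modules of $\omega_{Z_A/A}$ and $\omega_{Z_A/A}(-\fl{tD_A})$ are free over $A$. Then $\mJ_0$ and $\mJ_t$ commute with passing to fibers, and $P\otimes_Ak(\lambda)$ is a nonzero submodule of $N\otimes_Ak(\lambda)$. This says that $\mJ_{t,\lambda}\not\subseteq J_\lambda\mJ_{0,\lambda}$. Proposition \ref{prop.lower} now gives $c_*^{J_\lambda}(\fra_\lambda)\geq t$.
\end{proof}

\begin{theorem}\label{thm.C}
Suppose $J$ is a parameter ideal. Then $c^J_{\Hir}(\fra)=c^J_{\KH}(\fra)=\theta$. For each $\epsilon>0$ and for general $\lambda$,
\[
c^J_{\KH}(\fra)-\epsilon\leq c_*^{J_\lambda}(\fra_\lambda)\leq c_+^{J_\lambda}(\fra_\lambda)\leq c^J_{\KH}(\fra).
\]
The open set depends on $\epsilon$ only for the first inequality. In particular, when $A=\bZ$,
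\[
\lim_{p\to\infty}c_*^{J_p}(\fra_p)=\lim_{p\to\infty}c_+^{J_p}(\fra_p)=c^J_{\KH}(\fra)=c^J_{\Hir}(\fra).
\]
If $R_\lambda$ is weakly $F$-regular for general $\lambda$, then $c_*$ may be replaced by the ordinary $F$-threshold.
\end{theorem}

\begin{proof}
We may assume that $\epsilon$ is rational. Apply Proposition \ref{prop.spread}(a) with $t=c^J_{\Hir}(\fra)$, which is finite by Proposition \ref{prop.duality}. If $\theta-\epsilon\geq0$, apply Proposition \ref{prop.spread}(b) with $t=\theta-\epsilon$. Together with \eqref{eq.starplus} and Proposition \ref{prop.duality}, we obtain for general $\lambda$
\[
\theta-\epsilon\leq c_*^{J_\lambda}(\fra_\lambda)\leq c_+^{J_\lambda}(\fra_\lambda)\leq c^J_{\Hir}(\fra)\leq c^J_{\KH}(\fra)\leq\theta .
\]
The last three terms depend on neither $\lambda$ nor $\epsilon$, so they are equal. A dense open subset of $\mSpec\bZ$ omits only finitely many primes, which gives the limits. In a weakly $F$-regular ring every ideal is tightly closed, so there $c=c_*$.
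\end{proof}

The last hypothesis holds when $R$ is Kawamata log terminal \cite{Hara}, and so in particular when $R$ is Gorenstein with rational singularities.

\subsection{Regular rings}

The bounds on $c_*$ in Proposition \ref{prop.spread} hold for every $J$. If $R$ is regular, then $c^J_{\Hir}(\fra)=\theta$ by Theorem \ref{thm.B}, and $R_\lambda$ is regular for general $\lambda$. Hence, for arbitrary $J$, each $\epsilon>0$ and general $\lambda$,
\[
c^J_{\Hir}(\fra)-\epsilon\leq c^{J_\lambda}(\fra_\lambda)\leq c^J_{\Hir}(\fra).
\]
This recovers the limit formula of \cite{RS} for regular rings as well.

\end{document}
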